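\documentclass[11pt]{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\ATE}{\mathrm{ATE}}
\newcommand{\lp}{\underline{p}}
\newcommand{\up}{\overline{p}}
\newcommand{\lb}{\mathsf{b}}
\newcommand{\lt}{\mathsf{t}}
\newcommand{\lo}{\mathsf{o}}
\newcommand{\tg}{\mathsf{g}}
\allowdisplaybreaks

\begin{document}
\title{Sharp Identification Gains and Instrument Identification Power\\ without the Support Condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper studies the sharp identified set for the average treatment effect (ATE) in the joint threshold crossing model when the support of the propensity score varies with the covariates. We give a necessary and sufficient condition on the support for this set to be determined by, and monotone in, the extremes of the propensity score. Under that condition and overlap of the propensity score ranges, we derive the sharp bounds in closed form and characterize when their width is monotone in the degree of endogeneity. The sharp width can be near zero while the Shaikh--Vytlacil width is near one. If either condition is dropped, approximating the sharp width within any constant below one half is NP-hard, even with a binary instrument.
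\end{abstract}

\section{Introduction}

When treatment responses are heterogeneous, an instrumental variable (IV) usually bounds the average treatment effect (ATE) without point identifying it. A researcher choosing among instruments then needs to know what makes the bounds narrow. This paper addresses that question for the sharp identified set in the model of Shaikh and Vytlacil (2011, hereafter SV), where a binary outcome and a binary treatment each follow a threshold crossing rule.

Our starting point is Zhang, Frazier, Poskitt and Zhao (2020, hereafter ZFPZ). They prove that the sharp bounds tighten as the extremes of the conditional propensity score (CPS) move outwards, provided that the CPS has the same support at every covariate value. This support condition typically fails once covariates affect selection. Their results without it, and their result on endogeneity, concern an outer set that ignores the information in the covariates. They leave open how far these results hold for the sharp set.

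Several papers extract information from covariates in this model. Vytlacil and Yildiz (2007) obtain point identification from exact matches. Chiburis (2010) computes bounds by linear programming when the data are discrete, and Gu and Russell (2021) and Han and Yang (2020) develop computational methods for related models. Jun, Pinkse and Xu (2011) combine information from different ranges of the selection error in another triangular model, an idea that also lies behind our formula; see also K\'edagni and Mourifi\'e (2014). The closest work is Mourifi\'e (2015), who improves the SV bounds without the support condition and reports the resulting bounds as sharp. We return to this in Remark \ref{rem:mou}.

Our first contribution is to replace the support condition by the weakest possible one. The sharp set is determined by the CPS extremes, and is monotone in them, if and only if each extreme is attained at every covariate value whose CPS range contains it (Theorem \ref{thm:cps}). This \emph{endpoint condition} follows from the support condition. It also holds whenever the instrument has connected support given the covariates.

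Second, when the CPS ranges also overlap, we obtain the sharp bounds in closed form (Theorem \ref{thm:sharp}). Covariates and instruments may be discrete or continuous. The bounds are sharp at all covariate values simultaneously, so their averages are sharp for the unconditional ATE. No method that intersects restrictions from a fixed number of covariate values at a time can match them (Proposition \ref{prop:stair}).

Third, under the same two conditions we characterize when the sharp width is monotone in endogeneity, with no parametric copula (Theorem \ref{thm:endo}). The monotonicity of the outer set can fail for the sharp set even in a bivariate probit model that satisfies the support condition.

Fourth, we show that no tractable formula covers all supports unless $\mathrm P=\mathrm{NP}$. If either condition is dropped, it is NP-hard to tell a sharp set of width near zero from one of width near one (Theorem \ref{thm:hard}). Boushehrian et al.\ (2026) show that sharp bounds in a different IV model need exponentially many terms as the outcome support grows. Here the outcome, treatment and instrument are all binary, and the difficulty comes from the covariates.

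Section \ref{sec:setup} sets out the model. Section \ref{sec:det} studies the determinants of the sharp bounds, and Section \ref{sec:dec} turns to the decomposition of identification gains. Section \ref{sec:num} gives a numerical illustration and Section \ref{sec:con} concludes. The Appendix contains the proofs.

\section{Model Setup and the ATE Bounds}\label{sec:setup}

The outcome $Y$ and treatment $D$ are generated from covariates $X$ and instruments $Z$ by
\[
Y=1[\nu_1(D,X)>\varepsilon_1],\qquad D=1[\nu_2(X,Z)>\varepsilon_2].
\]
Let $P=P(X,Z)=\Pr[D=1|X,Z]$, and write $\Omega_A$ for the support of a random vector $A$. The conditions of SV are maintained throughout.

\begin{assumption}\label{ass:sv}
(a) The errors $(\varepsilon_1,\varepsilon_2)$ are independent of $(X,Z)$. (b) They have a strictly positive density on $\mathbb R^2$. (c) $\Omega_{X,Z}$ is compact. (d) $\nu_1$ and $\nu_2$ are continuous. (e) For each $x\in\Omega_X$, the CPS $P(x,Z)$ takes at least two values.
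\end{assumption}

Put $U=\Phi(\varepsilon_1)$, $V=F_{\varepsilon_2}(\varepsilon_2)$ and $a_d(x)=\Phi(\nu_1(d,x))$. The normal distribution function $\Phi$ only changes the scale, and $U$ need not be uniform. A \emph{structure} is a triple $(a_0,a_1,\mu)$. The \emph{thresholds} $a_d:\Omega_X\to(0,1)$ are continuous, and the law $\mu$ of $(U,V)$ has an almost everywhere positive density on $(0,1)^2$ and a uniform second marginal. Every such triple arises from a model satisfying Assumption \ref{ass:sv}. The target is
\[
\ATE(x)=\theta_1(x)-\theta_0(x),\qquad \theta_d(x)=\mu(U\le a_d(x)).
\]

We call $S=\Omega_{X,P}$ the \emph{design}. It is a compact subset of $\Omega_X\times(0,1)$ whose sections $S_x$ have at least two points. Any such set is a design, as one sees by taking $Z=P$. The CPS extremes, the CPS range and the \emph{filled design} are
\[
\lp(x)=\min S_x,\quad \up(x)=\max S_x,\quad I_x=[\lp(x),\up(x)],\quad \overline S=\{(x,p):p\in I_x\}.
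\]
The set $\overline S$ is again a design. The data reveal, for $(x,p)\in S$, the continuous functions
\begin{align*}
q_1(x,p)&=\Pr[Y=1,D=1|x,p]=\mu(U\le a_1(x),\,V\le p),\\
q_0(x,p)&=\Pr[Y=1,D=0|x,p]=\mu(U\le a_0(x),\,V>p).
\end{align*}
Two structures \emph{agree on $S$} if they give the same $q_0$ and $q_1$ on $S$. The sharp identified set $\Theta_S(x)$ consists of the values of $\ATE(x)$ over all structures that agree on $S$ with the true one. Its width is $\omega^*(x)=\sup\Theta_S(x)-\inf\Theta_S(x)$.

For reference we record the results that this paper extends.

\begin{proposition}[ZFPZ, Propositions 3.1--3.3]\label{prop:zfpz}\leavevmode
\begin{itemize}
\item[(i)] If $S=\Omega_X\times\Omega_P$, the SV bounds, which are then sharp, weakly tighten as the CPS extremes move outwards.
\item[(ii)] For any design, if $\ATE(x)>0$, the SV bounds lie in an outer set of width
\[
\overline\omega(x)=\Pr[Y=1,D=1|x,\lp(x)]+\Pr[Y=0,D=0|x,\up(x)],
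\]
which weakly decreases as $I_x$ expands.
\item[(iii)] If $\ATE(x)>0$, then $\overline\omega(x)$ weakly increases along any one-parameter family of copulas ordered by concordance.
\end{itemize}
Mirror images of (ii) and (iii) hold when $\ATE(x)<0$.
\end{proposition}

\section{The Determinants of the Sharp ATE Bounds}\label{sec:det}

We consider in turn the propensity score, endogeneity and the covariates.

\subsection{The Conditional Propensity Score}

\subsubsection{When the Extremes Suffice}

\begin{assumption}[Endpoint condition]\label{ass:end}
For all $x,x'\in\Omega_X$, $\ \{\lp(x'),\up(x')\}\cap I_x\subseteq S_x$.
\end{assumption}

\begin{theorem}\label{thm:cps}
For any design $S$, the following are equivalent.
\begin{itemize}
\item[(i)] $S$ satisfies Assumption \ref{ass:end}.
\item[(ii)] For every structure and every $x$, $\Theta_S(x)=\Theta_{\overline S}(x)$.
\item[(iii)] For every structure and every $x$, $\Theta_S(x)\subseteq\Theta_{S'}(x)$ whenever the CPS ranges of the design $S'$ satisfy $I'_y\subseteq I_y$ for all $y\in\Omega_X$.
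\end{itemize}
If (i) fails, then for some structure and some $x$ the set $\Theta_S(x)$ is strictly wider than $\Theta_{\overline S}(x)$.
\end{theorem}

Product designs satisfy Assumption \ref{ass:end}, so Theorem \ref{thm:cps} contains Proposition \ref{prop:zfpz}(i). If $Z$ has connected support given $X$, then $S=\overline S$ and the assumption holds however $X$ enters the treatment equation. With a binary instrument it holds if and only if any two CPS ranges coincide or have disjoint interiors.

\subsubsection{Sharp Bounds in Closed Form}

\begin{assumption}[Overlap]\label{ass:over}
$c_0:=\sup_x\lp(x)<\inf_x\up(x)=:c_1$.
\end{assumption}

Let $T_0=(0,c_0)$ and $T_1=(c_1,1)$, and put $Q_d(u)=\mu(U\le u,V\in T_d)$. Then
\[
\theta_d(x)=q_d(x,c_d)+Q_d(a_d(x)),
\]
and only the last term is unknown. The data restrict it in two ways. First, $Q_d$ is known at the \emph{anchors}
\[
B_d=\{0,1\}\cup a_{1-d}(\Omega_X),
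\]
because $Q_d(a_{1-d}(y))=q_{1-d}(y,c_d)$. Second, consider $F(u|v)=\mu(U\le u|V=v)$. As in Heckman and Vytlacil (1999), $F(a_j(y)|v)$ is the absolute slope of $q_j(y,\cdot)$ at $v$. In the filled design, $F(\cdot|v)$ is therefore known on the compact set
\[
K_v=\{0,1\}\cup\{a_j(y):j\in\{0,1\},\ y\in\Omega_X,\ v\in I_y\}.
\]
For $u\le u'$, the conditional mass that these slopes force into $[u,u']$ is
\[
g(u,u';v)=\max\{F(k'|v)-F(k|v):k,k'\in K_v\cap[u,u']\},
\]
with $g=0$ if the intersection is empty. Define
\begin{align}
\underline\theta_d(x)&=q_d(x,c_d)+\sup_{b\in B_d,\ b\le a_d(x)}\Big\{Q_d(b)+\int_{T_d}g(b,a_d(x);v)\,dv\Big\},\label{eq:low}\\
\overline\theta_d(x)&=q_d(x,c_d)+\inf_{b\in B_d,\ b\ge a_d(x)}\Big\{Q_d(b)-\int_{T_d}g(a_d(x),b;v)\,dv\Big\},\label{eq:upp}
\end{align}
and set $L^*(x)=\underline\theta_1(x)-\overline\theta_0(x)$ and $U^*(x)=\overline\theta_1(x)-\underline\theta_0(x)$.

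\begin{theorem}\label{thm:sharp}
Let Assumptions \ref{ass:end} and \ref{ass:over} hold.
\begin{itemize}
\item[(i)] For every $x$, $\Theta_S(x)$ is an interval with endpoints $L^*(x)$ and $U^*(x)$.
\item[(ii)] For every probability measure $\pi$ on $\Omega_X$, the sharp identified set for $\int\ATE\,d\pi$ is an interval with endpoints $\int L^*d\pi$ and $\int U^*d\pi$.
\end{itemize}
Every interior point of these intervals is attained by a structure with the true thresholds.
\end{theorem}

In a product design $K_v=\{0,1\}$ on $T_0\cup T_1$. The integrals then vanish and the SV bounds are recovered. In general the integrals let a different covariate value supply the bound at each $v$.

\begin{remark}\label{rem:comp}
The thresholds enter \eqref{eq:low} and \eqref{eq:upp} only through their ordering, which the data reveal (Lemma \ref{lem:order}). Holes in $S_x$ cause no difficulty. Let $E$ be the closure of the set of all CPS extremes. On each gap of $E$ the set $K_v$ is constant, so the integral of $g$ over the gap is a difference of two observed increments. If $\Omega_X$ is finite, each integral is a sum of at most $2|\Omega_X|$ such terms, and the bounds are computable in polynomial time.
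\end{remark}

\subsection{The Direction and Degree of Endogeneity}

Write $\mu\preceq\mu'$ if the two laws have the same marginals and $\mu(U\le u,V\le v)\le\mu'(U\le u,V\le v)$ for all $(u,v)$. This is the concordance order. For $u\in(0,1)$ let
\begin{align*}
\overline t(u)&=\max\big(\{c_1\}\cup\{\up(y):a_0(y)=u\text{ or }a_1(y)=u\}\big),\\
\underline t(u)&=\min\big(\{c_0\}\cup\{\lp(y):a_0(y)=u\text{ or }a_1(y)=u\}\big).
\end{align*}
These record how far the instrument reaches at threshold $u$.

\begin{theorem}\label{thm:endo}
Let Assumptions \ref{ass:end} and \ref{ass:over} hold, and fix thresholds with $a_1(x)>a_0(x)$, so that $\ATE(x)>0$. Then $\omega^*(x)$ is weakly increasing in $\mu$ with respect to $\preceq$ if and only if both of the following hold.
\begin{itemize}
\item[(M1)] Either $a_1(x)\in a_0(\Omega_X)$, or $b:=\max_y a_0(y)<a_1(x)$ and $\overline t(u)\le\overline t(a_1(x))\le\overline t(b)$ for all $u>b$.
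\item[(M0)] Either $a_0(x)\in a_1(\Omega_X)$, or $b':=\min_y a_1(y)>a_0(x)$ and $\underline t(u)\ge\underline t(a_0(x))\ge\underline t(b')$ for all $u<b'$.
\end{itemize}
\end{theorem}

The case $\ATE(x)<0$ follows on replacing $(U,Y)$ by $(1-U,1-Y)$, which reverses the order. With a single covariate value, (M0) and (M1) hold and $\omega^*=\overline\omega$, which gives Proposition \ref{prop:zfpz}(iii). In a product design $\overline t$ and $\underline t$ are constant. Monotonicity then always holds if $\Omega_X$ is connected. It fails if, for example, $a_1(x)$ lies between two untreated thresholds and equals none.

\subsection{Covariate Support and Variability}

Exact matching gives point identification (Vytlacil and Yildiz, 2007). Under our two conditions nothing else does.

\begin{proposition}\label{prop:point}
Under Assumptions \ref{ass:end} and \ref{ass:over}, $\ATE(x)$ is point identified if and only if $a_1(x)\in a_0(\Omega_X)$ and $a_0(x)\in a_1(\Omega_X)$.
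\end{proposition}

Covariates can nevertheless be very informative without an exact match, provided that many values are used together.

\begin{proposition}\label{prop:stair}
For every integer $r\ge1$ and $\epsilon\in(0,1/2)$ there are a design with finite $\Omega_X$ satisfying Assumptions \ref{ass:end} and \ref{ass:over}, a structure and a value $x$ such that
\begin{itemize}
\item[(i)] $\omega^*(x)\le\epsilon$, while the SV bounds have width at least $1-\epsilon$;
\item[(ii)] the sharp set for $\ATE(x)$ based on the data at $x$ and any $r$ other covariate values contains $[\epsilon,1-\epsilon]$, even if the functions $a_0$ and $a_1$ are known.
\end{itemize}
\end{proposition}

\begin{remark}\label{rem:mou}
By part (ii), bounds that intersect restrictions, each drawing on a fixed number of covariate values, cannot be sharp in general. This is so even if they use the full ordering of the thresholds. We understand the bounds of Mourifi\'e (2015) to be of this kind, in which case their sharpness needs further conditions. We have not checked this reading against the published formulas, and none of our results depends on it.
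\end{remark}

\section{Decomposing Identification Gains and IV Identification Power}\label{sec:dec}

ZFPZ divide the unit width of the Manski (1990) bounds into four parts. The contributions of IV validity and IV strength add up to their index $IIP(x)=1-\overline\omega(x)$. The covariates contribute $\overline\omega(x)-\omega^{SV}(x)$, and the SV width $\omega^{SV}(x)$ remains. The sharp version is
\[
1=IIP(x)+C_3^*(x)+C_4^*(x),\qquad C_3^*(x)=\overline\omega(x)-\omega^*(x),\qquad C_4^*(x)=\omega^*(x).
\]
Proposition \ref{prop:stair} shows that passing to the sharp version can move almost the whole unit from the remainder to the covariates. Theorem \ref{thm:sharp} evaluates it under Assumptions \ref{ass:end} and \ref{ass:over}. The next result shows what happens when either is removed.

\begin{theorem}\label{thm:hard}
Fix a rational $\epsilon\in(0,1/2)$. The input is a finite design with a binary instrument, a value $x$, and rational data $(q_0,q_1)$ that are guaranteed to come from some structure. It is strongly NP-hard to distinguish
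\[
\Theta_S(x)\subseteq(0,\epsilon)\qquad\text{from}\qquad\Theta_S(x)\supseteq[\epsilon,1-\epsilon].
\]
This remains true if the design is required to satisfy Assumption \ref{ass:end}, and also if it is instead required to satisfy Assumption \ref{ass:over}.
\end{theorem}

Unless $\mathrm P=\mathrm{NP}$, no polynomial-time method therefore approximates $C_3^*(x)$ or $C_4^*(x)$ on all designs within an additive constant below $1/2$. The constant is optimal, since both lie in $[0,1]$. By Theorem \ref{thm:cps}, hardness without overlap carries over to continuous instruments, with $q_d(x,\cdot)$ linear on each $I_x$.

\section{Numerical Illustration}\label{sec:num}

Consider the bivariate probit model
\[
Y=1[D/4+X/2>\varepsilon_1],\qquad D=1[Z/2>\varepsilon_2],
\]
where $X\in\{-1,0,1\}$ and $Z\in\{-1,1\}$ are independent and the errors are standard normal with correlation $\rho$. The support condition holds, but (M0) and (M1) fail at $x=0$. Proposition \ref{prop:zfpz} and Theorem \ref{thm:sharp} give
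\begin{align*}
\overline\omega(0)&=\Pr[\varepsilon_1>0,\ \varepsilon_2>\tfrac12]+\Pr[\varepsilon_1\le\tfrac14,\ \varepsilon_2\le-\tfrac12],\\
\omega^*(0)&=\Pr[0<\varepsilon_1\le\tfrac12,\ \varepsilon_2>\tfrac12]+\Pr[|\varepsilon_1|\le\tfrac14,\ \varepsilon_2\le-\tfrac12].
\end{align*}

\begin{center}
\begin{tabular}{lcccc}
\hline\hline
&$\overline\omega(0)$&$IIP(0)$&$C_3^*(0)$&$\omega^*(0)$\\
\hline
$\rho\to-1$&0&1&0&0\\
$\rho=0$&0.339&0.661&0.219&0.120\\
$\rho\to1$&0.617&0.383&0.617&0\\
\hline\hline
\end{tabular}
\end{center}

The outer set is widest as $\rho\to1$, where the sharp width tends to zero. In this example strong endogeneity of either sign helps identification.

\section{Conclusion}\label{sec:con}

The CPS extremes measure instrument strength for the sharp identified set exactly when the endpoint condition holds. If the CPS ranges also overlap, the sharp bounds have a closed form and their response to endogeneity can be characterized. If either condition is dropped, the sharp width is hard even to approximate, which gives a reason to report tractable outer measures such as $IIP$. Our results concern identification. Estimation and inference for the new bounds remain to be developed.

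\section*{References}
{\small
\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}\setlength{\itemsep}{0pt}}
\item Boushehrian, A., M.~R. Badri, S. Akbari and N. Kiyavash (2026). Fundamental limits and optimal methods for sharp analytical causal bounds in instrumental variable models. arXiv:2604.12802.
\item Chiburis, R.~C. (2010). Semiparametric bounds on treatment effects. \emph{Journal of Econometrics} 159, 267--275.
\item Gale, D. (1957). A theorem on flows in networks. \emph{Pacific Journal of Mathematics} 7, 1073--1082.
\item Galichon, A. and M. Henry (2011). Set identification in models with multiple equilibria. \emph{Review of Economic Studies} 78, 1264--1298.
\item Garey, M.~R. and D.~S. Johnson (1979). \emph{Computers and Intractability}. Freeman.
\item Gu, J. and T.~M. Russell (2021). Partial identification in nonseparable binary response models with endogenous regressors. arXiv:2101.01254.
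\item Han, S. and S. Yang (2020). A computational approach to identification of treatment effects for policy evaluation. arXiv:2009.13861.
\item Heckman, J.~J. and E.~J. Vytlacil (1999). Local instrumental variables and latent variable models for identifying and bounding treatment effects. \emph{PNAS} 96, 4730--4734.
\item Jun, S.~J., J. Pinkse and H. Xu (2011). Tighter bounds in triangular systems. \emph{Journal of Econometrics} 161, 122--128.
\item K\'edagni, D. and I. Mourifi\'e (2014). Tightening bounds in triangular systems. \emph{Economics Letters} 125, 455--458.
\item Manski, C.~F. (1990). Nonparametric bounds on treatment effects. \emph{American Economic Review} 80, 319--323.
\item Mourifi\'e, I. (2015). Sharp bounds on treatment effects in a binary triangular system. \emph{Journal of Econometrics} 187, 74--81.
\item Shaikh, A.~M. and E.~J. Vytlacil (2011). Partial identification in triangular systems of equations with binary dependent variables. \emph{Econometrica} 79, 949--955.
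\item Vytlacil, E. and N. Yildiz (2007). Dummy endogenous variables in weakly separable models. \emph{Econometrica} 75, 757--779.
\item Zhang, L., D.~T. Frazier, D.~S. Poskitt and X. Zhao (2020). Decomposing identification gains and evaluating instrument identification power for partially identified average treatment effects. arXiv:2009.02642.
\end{list}}

\appendix
\section{Appendix}

\subsection{Extra Definitions}

Write $\mathrm{Leb}$ for the uniform law on $(0,1)^2$. The \emph{reflection} replaces $(U,V,Y,D)$ by $(1-U,1-V,1-Y,1-D)$, and hence $P$ by $1-P$ and $a_d$ by $1-a_{1-d}$. It preserves the ATE, its identified set and the order $\preceq$. It exchanges lower with upper CPS extremes, and (M0) with (M1).

Under Assumption \ref{ass:over}, define for $u\le u'$
\[
R_d(u,u')=\{(w,v)\in(u,u')\times T_d:\ K_v\cap[u,w]=\emptyset\ \text{ or }\ K_v\cap[w,u']=\emptyset\}.
\]
Since $\overline S$ is compact, $\{(k,v):k\in K_v\}$ is closed. Hence $R_d(u,u')$ is open and $\overline t$ is upper semicontinuous. The section of $R_d(u,u')$ at $v$ is $(u,u')$ minus the convex hull of $K_v\cap[u,u']$, so
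\[
\mu(R_d(u,u'))=Q_d(u')-Q_d(u)-\int_{T_d}g(u,u';v)\,dv .
\]
With $a=a_d(x)$ it follows that
\begin{equation}\label{eq:slack}
\overline\theta_d(x)-\theta_d(x)=\inf_{b\in B_d,\,b\ge a}\mu(R_d(a,b)),\qquad
\theta_d(x)-\underline\theta_d(x)=\inf_{b\in B_d,\,b\le a}\mu(R_d(b,a)).
\end{equation}

\subsection{Lemmas}

The first lemma is the observation behind Lemma 2.1 of SV.

\begin{lemma}\label{lem:order}
For $s<t$, $\ \mu(U\le a_d(y),\,s<V\le t)=|q_d(y,t)-q_d(y,s)|$. If $s,t\in S_y\cap S_{y'}$, the sign of $a_d(y)-a_{d'}(y')$ is the same in all structures that agree on $S$.
\end{lemma}
\begin{proof}
The identity follows from the definition of $q_d$. The second claim holds because $u\mapsto\mu(U\le u,s<V\le t)$ is strictly increasing.
\end{proof}

The second lemma uses the supply--demand theorem (Gale, 1957). Take finitely many nonnegative supplies and demands with equal totals, and a set of allowed routes. All supplies can be shipped so as to meet all demands if and only if every family of supplies has total at most that of the demands it can reach. Galichon and Henry (2011) use such arguments to prove sharpness in incomplete models.

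\begin{lemma}\label{lem:move}
Let Assumption \ref{ass:over} hold. Fix $d$ and drop it from $T_d,B_d,Q_d,R_d$. There are absolutely continuous measures $\mu_n$ on $(0,1)\times T$, with Lebesgue second marginal, such that
\begin{itemize}
\item[(a)] $\mu_n(U\le k|V=v)=F(k|v)$ for almost every $v\in T$ and all $k\in K_v$;
\item[(b)] $\mu_n(U\le b)=Q(b)$ for all $b\in B$;
\item[(c)] $\liminf_n\mu_n(U\le a)\ge Q(a)+\inf_{b\in B,\,b\ge a}\mu(R(a,b))$ for all $a\in(0,1)$.
\end{itemize}
Another such sequence satisfies (a), (b) and $\limsup_n\mu_n(U\le a)\le Q(a)-\inf_{b\in B,\,b\le a}\mu(R(b,a))$.
\end{lemma}

\begin{proof}
The last claim follows from the first by the change $u\mapsto1-u$.

\emph{Step 1: a finite transport problem.} Divide $[0,1]$ into rows $J_j=[(j-1)/n,j/n]$. A row is \emph{free} at $v$ if it does not meet $K_v$. Let $G_j$ be the open set of $v\in T$ at which $J_j$ is free. A \emph{run} at $v$ is a maximal union of consecutive free rows. For a union $\varrho$ of consecutive rows, and for grid points $u\le u'$, put
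\[
s_\varrho=\mu\big(\varrho\times\{v\in T:\varrho\text{ is a run at }v\}\big),\quad
w(u,u')=\sum_{\varrho\subseteq[u,u']}s_\varrho,\quad
H(u)=\sum_{J_j\subseteq[0,u]}\mu(J_j\times G_j).
\]
Then $w(0,1)=H(1)$, and for $u\le u'\le u''$,
\begin{equation}\label{eq:super}
w(u,u')\le H(u')-H(u),\qquad w(u,u')+w(u',u'')\le w(u,u'').
\end{equation}
Call a grid point \emph{marked} if it is an endpoint of a row that meets $B$. Both $0$ and $1$ are marked. Set
\[
H^+(u)=\min\{H(t)-w(u,t):t\ge u,\ t\text{ marked}\}.
\]
The first inequality in \eqref{eq:super} gives $H^+=H$ at marked points. The second, applied with $u''$ equal to the minimizer for $u'$, gives
\begin{equation}\label{eq:hall}
H^+(u')-H^+(u)\ge w(u,u').
\end{equation}

Give row $j$ the demand $r_j=H^+(j/n)-H^+((j-1)/n)\ge0$. Allow the supply $s_\varrho$ to go to the rows inside $\varrho$. Supplies and demands both total $H(1)$. The rows covered by a family of $\varrho$'s split into maximal consecutive blocks, and each $\varrho$ lies in one block. Summing \eqref{eq:hall} over the blocks verifies the supply--demand condition. Let $\pi_{\varrho j}$ be a feasible shipment.

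\emph{Step 2: the measure.} Let $f$ be the density of $\mu$. If $G_j$ is not null, let $\gamma_j(u)=\int_{G_j}f(u,v)\,dv/\mu(J_j\times G_j)$, a probability density on $J_j$. On $J_j\times G_j$ define
\[
f_n(u,v)=\gamma_j(u)\,\frac{\pi_{\varrho j}}{s_\varrho}\int_\varrho f(u',v)\,du',
\]
where $\varrho$ is the run at $v$ that contains $J_j$. The case $s_\varrho=0$ concerns a null set of $v$, since $f>0$. Put $f_n=f$ elsewhere, and let $\mu_n$ have density $f_n$.

At almost every $v$ each run keeps its mass, and no run meets $K_v$. This gives the second marginal and (a). On $J_j\times G_j$ the marginal density of $U$ is now $r_j\gamma_j$. Hence at grid points
\[
\mu_n(U\le u)=Q(u)+H^+(u)-H(u).
\]
A row that meets $B$ has both endpoints marked. Thus $r_j=\mu(J_j\times G_j)$, and the distribution function of $U$ is unchanged throughout that row. This gives (b).

\emph{Step 3: the limit.} Let $a_n$ be the largest grid point not exceeding $a$, and let $t_n$ attain the minimum defining $H^+(a_n)$. Then
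\[
H^+(a_n)-H(a_n)=H(t_n)-H(a_n)-w(a_n,t_n)=\mu(A_n),
\]
where $A_n$ consists of the $(u,v)\in(a_n,t_n)\times T$ such that $u$ lies in a run at $v$ that is not contained in $[a_n,t_n]$. Pass to a subsequence that attains $\liminf\mu(A_n)$ and along which $t_n\to b$. Then $b\in B$ and $b\ge a$.

Let $(u,v)\in R(a,b)$. The compact set $K_v$ misses a neighbourhood of $[a,u]$ or of $[u,b]$. For large $n$ the run containing $u$ therefore extends a fixed distance below $a$ or above $b$, and so $(u,v)\in A_n$. Fatou's lemma gives $\liminf\mu(A_n)\ge\mu(R(a,b))$. Since $\mu_n(U\le a)\ge Q(a_n)+\mu(A_n)$ and $Q$ is continuous, (c) follows.
\end{proof}

\subsection{Proofs}

\begin{proof}[Proof of Theorem \ref{thm:cps}]
Enlarging a design can only shrink the identified set. The designs $S'$ in (iii) are exactly those contained in $\overline S$, so (ii) and (iii) are equivalent.

\emph{(i) implies (ii).} Let $E$ be the closure of the set of CPS extremes. Since $S_y$ is closed and contains the endpoints of $I_y$, (i) gives $E\cap I_y\subseteq S_y$. Let $(\tilde a_0,\tilde a_1,\tilde\mu)$ agree on $S$ with the true structure $(a_0,a_1,\mu)$. We modify $\tilde\mu$ so that the agreement extends to $\overline S$ and the ATE is unchanged.

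Let $J=(s,t)$ be a component of $[\min E,\max E]\setminus E$. Let $F_J$ and $\tilde F_J$ be the distribution functions of $U$ given $V\in J$ under $\mu$ and $\tilde\mu$. The map $\phi_J=\tilde F_J^{-1}\circ F_J$ is an increasing homeomorphism of $(0,1)$. It carries one law equivalent to Lebesgue measure onto another, so it and its inverse preserve null sets. On each strip $(0,1)\times J$, let $\hat\mu$ be the image of $\mu$ under $(u,v)\mapsto(\phi_J(u),v)$. Off these strips let $\hat\mu=\tilde\mu$.

The law $\hat\mu$ has a positive density, and on each strip it has the same two marginals as $\tilde\mu$. So $(\tilde a_0,\tilde a_1,\hat\mu)$ is a structure with the same ATE as $(\tilde a_0,\tilde a_1,\tilde\mu)$, and it reproduces $q_d(y,p)$ for $p\in E\cap I_y$.

Any other $p\in I_y$ lies in a component $J=(s,t)$ with $s,t\in E\cap I_y\subseteq S_y$. Lemma \ref{lem:order} gives $\tilde F_J(\tilde a_d(y))=F_J(a_d(y))$, that is, $\phi_J(a_d(y))=\tilde a_d(y)$. Therefore
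\[
\hat\mu(U\le\tilde a_d(y),\,s<V\le p)=\mu(U\le a_d(y),\,s<V\le p),
\]
and $q_d(y,p)$ is reproduced as well.

\emph{If (i) fails, then (ii) fails with a strict difference in width.} By reflection we may assume that $e=\up(x')\in I_x\setminus S_x$. Then $x\ne x'$, and $e$ is interior to $I_x$. By compactness of $S$ there are $\eta>0$ and disjoint neighbourhoods $N$ of $x$ and $N'$ of $x'$ such that
\begin{gather*}
[e-\eta,e+2\eta]\subseteq I_x,\qquad [e-\eta,e]\subseteq I_{x'},\\
S_y\cap[e-\eta,e+2\eta]=\emptyset\ \ (y\in N),\qquad \up(y)<e+\eta\ \ (y\in N').
\end{gather*}
Take continuous $\psi,\psi':\Omega_X\to[0,1]$ that vanish off $N$ and $N'$ respectively, with $\psi(x)=\psi'(x')=1$. Set $a_0=(1+\psi)/5$ and $a_1=(4-\psi')/5$. Thus $a_0(x')=1/5$, $a_0(x)=2/5$ and $a_1(x')=3/5$.

Let $J_-=(e-\eta,e)$ and $J_+=(e+\eta,e+2\eta)$. Define laws $\lambda$ and $\tilde\lambda$ under which $V$ is uniform and $U$ given $V$ is uniform on the following intervals.
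\[
\begin{array}{c|ccc}
&V\in J_-&V\in J_+&\text{otherwise}\\\hline
\lambda&(2/5,3/5)&(1/5,2/5)&(4/5,1)\\
\tilde\lambda&(1/5,2/5)&(3/5,4/5)&(4/5,1)
\end{array}
\]
These laws give the same data on $S$. For $y\notin N$, $q_0$ is zero under both. For $y\in N$, each $p\in S_y$ lies to the left of both $J_-$ and $J_+$ or to the right of both, and $a_0(y)\le2/5$, so $q_0$ again agrees. For $y\notin N'$, $q_1(y,p)$ is the length of $(J_-\cup J_+)\cap(0,p]$ under both. For $y\in N'$ it is the length of $J_-\cap(0,p]$ under both.

Put $\mu=(1-\kappa)\lambda+\kappa\,\mathrm{Leb}$ and $\tilde\mu=(1-\kappa)\tilde\lambda+\kappa\,\mathrm{Leb}$, and take $\mu$ as the truth. Evaluating the ATE under $\tilde\mu$ shows that
\[
(1-\kappa)\eta+2\kappa/5\in\Theta_S(x').
\]
Now let $(\hat a_0,\hat a_1,\hat\mu)$ agree with the truth on $\overline S$. Lemma \ref{lem:order} on $[e-\eta,e]$ gives $\hat a_0(x')<\hat a_0(x)<\hat a_1(x')$. Its ATE at $x'$ is therefore at least
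\[
\hat\mu\big(\hat a_0(x')<U\le\hat a_1(x'),\,V\in J_-\big)+\hat\mu\big(\hat a_0(x')<U\le\hat a_0(x),\,V>e\big).
\]
The first term is identified by Lemma \ref{lem:order}, and the second equals $q_0(x,e)-q_0(x',e)$. Evaluated under $\mu$, each is at least $(1-\kappa)\eta$. For small $\kappa$ we obtain $\inf\Theta_S(x')<\inf\Theta_{\overline S}(x')$. As $\Theta_{\overline S}(x')\subseteq\Theta_S(x')$, the widths differ.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
\emph{Validity.} By \eqref{eq:slack}, the ATE of any structure lies between the values of $L^*$ and $U^*$ computed from that structure. We check that these values are common to all structures that agree on $\overline S$.

By Lemma \ref{lem:order} on $[c_0,c_1]$, such structures order their thresholds in the same way. They have the same values of $Q_d$ at corresponding anchors. Next, for almost every $v$, the derivative of $\mu(U\le u,V\le v)$ in $v$ equals $F(u|v)$ for all $u$ simultaneously. This holds for rational $u$ by Lebesgue's theorem, and extends to all $u$ by monotonicity and the continuity of $F(\cdot|v)$. So outside one null set of $v$, two such structures have the same $F(a_j(y)|v)$ for all $(j,y)$ with $v\in I_y$. These are all the ingredients of \eqref{eq:low} and \eqref{eq:upp}. With Theorem \ref{thm:cps} we obtain
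\[
\Theta_S(x)=\Theta_{\overline S}(x)\subseteq[L^*(x),U^*(x)].
\]

\emph{Sharpness.} Keep the true thresholds. Form a law $\lambda_n$ from the first sequence of Lemma \ref{lem:move} on $V\in T_1$, the second sequence on $V\in T_0$, and $\mu$ on $V\in[c_0,c_1]$. For $p\in I_y$, with signed integrals,
\[
q_1(y,p)=Q_0(a_1(y))+\int_{c_0}^pF(a_1(y)|v)\,dv,\qquad
q_0(y,p)=Q_1(a_0(y))+\int_p^{c_1}F(a_0(y)|v)\,dv .
\]
Both integrals run within $I_y$. By parts (a) and (b) of the lemma, every term is unchanged under $\lambda_n$. Hence $(1-1/n)\lambda_n+\mu/n$ defines a structure that agrees with the truth on $\overline S$. By part (c) and its counterpart, \eqref{eq:slack} and validity, its ATE converges to $U^*(x)$ at every $x$. Exchanging the two sequences gives $L^*(x)$.

In particular $L^*$ and $U^*$ are measurable, and bounded convergence gives the corresponding limits for $\int\ATE\,d\pi$. With the thresholds fixed, the laws that agree with the truth form a convex set on which the ATE is linear. All intermediate values are therefore attained.
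\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:endo}]
Write $\omega^*(x)=\omega_0(\mu)+\omega_1(\mu)$, where $\omega_d$ is the sum of the two infima in \eqref{eq:slack}. The regions in \eqref{eq:slack} do not depend on $\mu$. So $\omega_d$ is defined for every law, is continuous in total variation, and depends only on the restriction of the law to $V\in T_d$. Abbreviate $a=a_1(x)$, $t=\overline t$ and $R=R_1$.

\emph{Sufficiency.} If $a$ is an anchor, then $\omega_1=0$. Otherwise, under (M1), the only anchor above $a$ is $1$. For $v\in T_1$ with $v\le t(a)$, both $a$ and $b$ belong to $K_v$. For $v>t(a)$, $K_v$ misses $(b,1)$. Hence
\[
R(a,1)=(a,1)\times(t(a),1),\qquad R(b,a)=(b,a)\times(t(a),1)\subseteq R(j,a)\quad\text{for all }j\le b.
\]
Thus $\omega_1(\mu)=\mu(U>b,V>t(a))$, which increases with respect to $\preceq$. By reflection, (M0) makes $\omega_0$ increasing.

\emph{Necessity.} By reflection, suppose that (M1) fails. It suffices to find absolutely continuous laws $\lambda\preceq\lambda'$, with $V$ uniform, that coincide on $V\in T_0$ and satisfy $\omega_1(\lambda)>\omega_1(\lambda')$. Mixing both with a small multiple of $\mathrm{Leb}$ then gives two structures that violate monotonicity.

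Let $A^\top$ and $A^\bot$ be intervals above and below all thresholds, and let $p^+=\max_y\up(y)<1$. In each case below we choose an interval $A$ below $A^\top$, an interval $A^\circ$, and intervals $J<J'$ in $(c_0,1)$ of a common small length $\kappa$. Under $\lambda$, $U$ is uniform on $A^\top$ when $V\in J$, on $A$ when $V\in J'$, and on $A^\circ$ otherwise. Under $\lambda'$, the roles of $J$ and $J'$ are exchanged. Then $\lambda\preceq\lambda'$.

\emph{Case 1: some untreated threshold exceeds $a$.} Let $b^+$ be the least one, which exists because $a\notin a_0(\Omega_X)$. Take $A=(a,b^+)$, $A^\circ=A^\top$, $J\subset(c_0,c_1)$ and $J'\subset(p^+,1)$. Then $A\times J'\subseteq R(a,j)$ for every anchor $j>a$, so $\omega_1(\lambda)\ge\kappa$. The anchors $0$ and $b^+$ give $\omega_1(\lambda')=0$.

In the remaining cases $b=\max_ya_0(y)<a$, and $1$ is the only anchor above $a$.

\emph{Case 2: $t(u^*)>t(a)$ for some $u^*>a$.} Choose $\tau\in(t(a),t(u^*))$, and then $\eta>0$ with $t<\tau$ on $[a,a+\eta]$. Take $A=(a,a+\eta)$, $A^\circ=A^\bot$, $J\subset(c_0,c_1)$ and $J'\subset(\tau,t(u^*))$. The region $R(a,1)$ contains $A\times J'$ and misses $A^\top\times J'$. So $\omega_1(\lambda)\ge\kappa$, while the anchors $b$ and $1$ give $\omega_1(\lambda')=0$.

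\emph{Case 3: $t\le t(a)$ on $[a,1)$, and $t(u^*)>t(a)$ for some $u^*\in(b,a)$.} Take $A=(b,u^*)$, $A^\circ=A^\top$, $J\subset(t(a),t(u^*))$ and $J'\subset(p^+,1)$. The region $R(a,1)=(a,1)\times(t(a),1)$ has the same mass under both laws. For every anchor $j<a$ we have $A\times J'\subseteq R(j,a)$, whereas $\lambda'(R(0,a))=0$. So $\omega_1(\lambda)\ge\omega_1(\lambda')+\kappa$.

\emph{Case 4: $t\le t(a)$ on $(b,1)$, and $t(b)<t(a)$.} Choose $\tau\in(t(b),t(a))$, and then $\eta>0$ with $t<\tau$ on $[b-\eta,b+\eta]\subset(0,a)$. Take $A=(b,b+\eta)$, $A^\circ=(b-\eta,b)$, $J\subset(c_0,c_1)$ and $J'\subset(\tau,t(a))$. The region $R(j,a)$ contains $A\times J'$ if $j\in[b-\eta,b]$, and contains $A^\circ\times(p^+,1)$ if $j<b-\eta$. So $\omega_1(\lambda)\ge\min(\kappa,1-p^+)$, while the anchors $b$ and $1$ give $\omega_1(\lambda')=0$.

These cases exhaust the ways in which (M1) can fail.
\end{proof}

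\begin{proof}[Proof of Proposition \ref{prop:point}]
If $a=a_d(x)$ belongs to $B_d$, both infima in \eqref{eq:slack} vanish. Otherwise the closed set $B_d$ misses some $[a,a+\eta]$. Let $G\subseteq T_d$ be an interval outside all CPS ranges. Every $R_d(a,b)$ in the first infimum contains $(a,a+\eta)\times G$, which has positive mass.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:stair}]
Let $h=1/(n+3)$, $\Omega_X=\{1,\dots,n\}$ and $x=1$. Put
\[
S_j=[h,(j+2)h],\qquad a_0(j)=h,\qquad a_1(j)=(j+1)h .
\]
Let $\lambda$ be uniform on the union of the squares $D_l=(lh,(l+1)h)^2$, $0\le l\le n+2$, and let $\mu=(1-h)\lambda+h\,\mathrm{Leb}$. Both assumptions hold, with $c_0=h$ and $c_1=3h$, and $\ATE(1)=h$.

The only anchor in $B_1$ above $a_1(1)=2h$ is $1$. Let $(w,v)\in D_l$ with $3\le l\le n+1$. A covariate value $j$ contributes a point of $K_v\cap[2h,w]$ exactly when $(j+1)h\le w$ and $(j+2)h\ge v$, that is, when $j=l-1$. So $D_l$ misses $R_1(2h,1)$ if the value $l-1$ is in the design, and lies inside it otherwise.

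With all values present, the disjoint regions $R_1(2h,1)$, $R_1(h,2h)$, $R_0(h,2h)$ and $R_0(0,h)$ meet no squares other than $D_0$ and $D_{n+2}$. By \eqref{eq:slack}, $\omega^*(1)\le3h$. Every treated threshold exceeds every untreated one, so the SV upper bound is that of the outer set:
\[
q_1(1,3h)+1-3h-q_0(1,h)\ge1-4h .
\]
The SV lower bound is at most $\ATE(1)=h$. This proves (i) for large $n$.

If only $x=1$ and $r$ other values are kept, $c_0$ and $c_1$ are unchanged and at least $n-1-r$ squares lie in $R_1(2h,1)$. By Theorem \ref{thm:sharp}, structures with the true thresholds then attain every value in $[h,(1-h)(n-1-r)h]$. This proves (ii) for large $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hard}]
We reduce from \textsc{Bin Packing}: given positive integers $w_1,\dots,w_n$, $m$ and $W$, can the $n$ items be divided among $m$ bins with total weight at most $W$ in each? This problem is strongly NP-complete (Garey and Johnson, 1979). Add an item $0$ of weight $w_0=\sum_{k\ge1}w_k$, and use capacities $W_1=W+w_0$ and $W_j=W$ for $j\ge2$. Bins and items will be intervals between thresholds, and a large ATE will force item $0$ into bin $1$.

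\emph{Step 1: levels and columns.} We use the following thresholds, called \emph{levels}: two \emph{walls} $\lb_j,\lt_j$ for each bin, a pair $\lo_k,\lo_k'$ for each item $k=0,\dots,n$, and a target $\tg$. List them as $\ell_1,\dots,\ell_L$, and put $\ell_{L+1}=\lb_1$. Set
\[
N=2n+4,\quad N^*=N+L+1,\quad M=20(mW+w_0),\quad H=NM,\quad \delta=\frac1{2n+2},\quad\eta=\frac1{8HN^*}.
\]
Give column $1$ width $4H$, columns $2,\dots,N$ width $M$, and columns $N+1,\dots,N^*$ width $30H$. Let $\Gamma_0$ be the total width. Enlarge the last column so that the total becomes $\Gamma=\Gamma_0/\epsilon$. Dividing by $\Gamma$ gives column boundaries $0=p_0<p_1<\dots<p_{N^*}=1$. For a structure and a threshold $\ell$, write
\[
Z_c(\ell)=\Gamma\,\mu(U\le\ell,V\le p_c),\qquad z_c(\ell)=Z_c(\ell)-Z_{c-1}(\ell).
\]
Each $z_c$ is strictly increasing in $\ell$. Conversely, take finitely many vectors $(z_c)_c$ that are strictly ordered in every coordinate, with entries strictly between zero and the column widths. They are realized by a structure whose density is constant on rectangles.

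\emph{Step 2: two scenarios.} In the \emph{default} scenario, items $1,\dots,n$ are in bin $1$ and item $0$ is in no bin. If the instance has a solution, there is also a \emph{packed} scenario, in which item $0$ is in bin $1$ and the others follow the solution. In either scenario the load $\Lambda_j$ of bin $j$ is at most $W_j$.

Assign each level a height. For the walls,
\[
h(\lb_1)=H,\qquad h(\lt_m)=3H,\qquad h(\lb_{j+1})=2H+2j,\quad h(\lt_j)=2H+2j+1\quad(1\le j<m).
\]
If item $k\ge1$ is in bin $j$, put $h(\lo_k)=2H+2j-1+(2k-1)\delta$. Put $h(\lo_0)=H-2$ in the default scenario and $h(\lo_0)=H+2$ in the packed one. Finally, $h(\lo_k')=h(\lo_k)+\delta$ and $h(\tg)=h(\lo_0)+2H-1$.

For $c\ge1$ define $Z_c(\ell)=h(\ell)+e_c(h(\ell))+s_c$, where
\[
e_c(h)=(c-1)\eta h+\sum_{k:\,2k+4\le c}w_k\,1[h>h(\lo_k)]+1[c=N^*]\sum_j(W_j-\Lambda_j)\,1[h>2H+2j-1].
\]
Take $s_1=0$ and $s_2=M/2$. With $H_0=H$ and $H_k=2H$ for $k\ge1$, determine the other constants $s_c$ by
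\begin{equation}\label{eq:d1}
Z_c(\lo_k)=H_k+(c-1)M/2\quad(c=2k+3,\,2k+4),\qquad Z_{N+i}(\ell_i)=15Hi\quad(1\le i\le L+1).
\end{equation}

We check that these numbers come from a structure. Each $z_c$ is a strictly increasing function of height, and $z_1=h\in(1,4H)$. Let $\Delta=2m+2w_0+1$. For $c\le N$ we have $0\le e_c\le2w_0+1$. Since $|h(\lo_k)-H_k|\le2m$, it follows that $|s_c-(c-1)M/2|\le\Delta$. Hence $|z_c-M/2|\le3\Delta\le M/2-5$ for $2\le c\le N$, and $0<Z_N<5H$. Also $0\le e_c<H$ for all $c$, so the values of $Z_c$ at two levels differ by less than $5H$. Thus $|Z_{N+i}-15Hi|<5H$ for $i\ge0$, and $z_c\in(5H,25H)$ for $c>N$. Add one further threshold, the \emph{floor}, with $z_c=1$ for all $c$. By Step 1, each scenario is realized by a structure.

For a wall of height $h$, the definitions give
\begin{equation}\label{eq:d2}
\begin{gathered}
Z_1=h,\qquad Z_2=(1+\eta)h+M/2,\\
Z_{N^*}=15H(L+1)+\big(1+(N^*-1)\eta\big)(h-H)+\sum_jW_j\,1[h>2H+2j-1].
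\end{gathered}
\end{equation}
They also give
\begin{equation}\label{eq:d3}
\begin{aligned}
Z_c(\lo'_k)-Z_c(\lo_k)&=\big(1+(c-1)\eta\big)\delta+w_k1[c=2k+4]&&(c=2k+3,\,2k+4),\\
Z_c(\tg)-Z_c(\lo_0)&=\big(1+(c-1)\eta\big)(2H-1)+w_01[c=4]&&(c=3,4).
\end{aligned}
\end{equation}
None of the numbers in \eqref{eq:d1}--\eqref{eq:d3} depends on the scenario.

\emph{Step 3: the data.} Design I has one covariate value for each level $\ell$. Its treated threshold is $\ell$. Its untreated threshold is $\ell$ for a wall and the floor otherwise. Its CPS support is $\{p_1,p_2\}$ for a wall, $\{p_{2k+3},p_{2k+4}\}$ for $\lo_k$ and $\lo_k'$, and $\{p_3,p_4\}$ for $\tg$. Any two ranges are equal or disjoint, so Assumption \ref{ass:end} holds.

Design II replaces the covariate value for $\ell_i$, with support $\{p,p'\}$, by two copies. They have the same thresholds, and supports $\{p,p_{N+i}\}$ and $\{p',p_{N+i}\}$. Every range contains $[p_N,p_{N+1}]$, so Assumption \ref{ass:over} holds.

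In either design let $x$ be a covariate value for $\tg$, and take the data generated by the default scenario. These are determined by \eqref{eq:d1}--\eqref{eq:d3} and the floor, so a packed scenario generates the same data. They can be written down in polynomial time, with numerators and denominators bounded by a polynomial in $n,m,W,w_0$.

\emph{Step 4: the instance has a solution.} In the packed scenario $\ATE(x)\in(0,\epsilon)$, because $Z_{N^*}(\tg)<\Gamma_0$. The level $\tg$ is the highest. We may therefore add any amount in $[0,\Gamma-\Gamma_0]$ to $z_{N^*}(\tg)$, and this does not change the data. Hence $\Theta_S(x)\supseteq[\epsilon,1-\epsilon]$.

\emph{Step 5: the instance has no solution.} Take any structure that generates the data, and let each level now denote the treated threshold of its covariate value. In Design II the two copies have equal treated thresholds, since they have the same $q_1$ at $p_{N+i}$. At a wall the treated and untreated thresholds are equal by Lemma \ref{lem:order}, so there $Z_{N^*}=\Gamma(q_0+q_1)$. Hence \eqref{eq:d1}--\eqref{eq:d3} hold for this structure. Suppose that $\tg>\lt_m$.

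If $\lo_0\le\lb_1$, then $Z_3(\tg)-Z_3(\lo_0)\ge Z_1(\lt_m)-Z_1(\lb_1)=2H$. This contradicts \eqref{eq:d3}, as $(1+2\eta)(2H-1)<2H$. Moreover $Z_3(\lo_0')<2H<Z_3(\lt_1)$. Thus $[\lo_0,\lo_0']\subseteq[\lb_1,\lt_1]$, and we assign item $0$ to bin $1$.

For $k\ge1$ and $c=2k+3$,
\[
Z_c(\lb_1)\le H+(c-1)M<2H<Z_c(\lo_k)<Z_c(\lo'_k)<3H<Z_c(\lt_m),
\]
so $[\lo_k,\lo'_k]\subseteq[\lb_1,\lt_m]$. Let $j$ be the largest index with $\lb_j\le\lo_k$. If $\lo_k'>\lt_j$, then $j<m$ and $[\lb_{j+1},\lt_j]\subseteq[\lo_k,\lo'_k]$. This would give
\[
Z_c(\lo_k')-Z_c(\lo_k)\ge Z_1(\lt_j)-Z_1(\lb_{j+1})=1,
\]
whereas the left side is below $2\delta\le1/2$ by \eqref{eq:d3}. So $[\lo_k,\lo_k']\subseteq[\lb_j,\lt_j]$, and we assign item $k$ to bin $j$.

If item $k\ge0$ is assigned to bin $j$, then
\[
z_{2k+4}(\lt_j)-z_{2k+4}(\lb_j)\ge z_{2k+4}(\lo_k')-z_{2k+4}(\lo_k)\ge w_k .
\]
Different items use different columns. By \eqref{eq:d2}, the load of bin $j$ is therefore at most
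\[
\sum_{c=2}^{N^*}\big(z_c(\lt_j)-z_c(\lb_j)\big)=W_j+(N^*-1)\eta\big(h(\lt_j)-h(\lb_j)\big)<W_j+1 .
\]
Loads are integers, so each is at most $W_j$. Removing item $0$ from bin $1$ solves the instance, a contradiction.

Thus $\tg\le\lt_m$, and $\ATE(x)\le Z_{N^*}(\lt_m)/\Gamma<\Gamma_0/\Gamma=\epsilon$. By Lemma \ref{lem:order}, $\ATE(x)$ is positive, as it is in the default scenario. Hence $\Theta_S(x)\subseteq(0,\epsilon)$.
\end{proof}

\end{document}
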